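\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\bd}{\mathbf d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\begin{document}
\title{The Hodge-Newton decomposition with an optimal error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper gives a sharp quantitative form of the Hodge-Newton decomposition. Kottwitz \cite{K03} showed that when Mazur's inequality for a Levi subgroup $M$ is an equality, every point of an affine Deligne-Lusztig set comes from $M$. We drop the hypothesis of equality. We prove that the failure of a point to come from $M$ is at most a constant times the gap in Mazur's inequality, and we find the best constant for every root system. The proof also gives a group-theoretic version of Katz's estimate for the iterates of Frobenius.

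Fix a finite extension $F$ of $\mathbf Q_p$, with valuation ring $\mathfrak o$ and uniformizer $\varpi$. Let $L$ be the completed maximal unramified extension of $F$, with valuation ring $\mathfrak o_L$ and Frobenius $\sigma$. In this introduction $G$ is a split connected reductive group over $\mathfrak o$, and $K=G(\mathfrak o_L)$. We fix a split maximal torus $A$, a Borel subgroup containing it, and a standard parabolic subgroup $P=MN$, with opposite $\bar P=M\bar N$. The simple roots of $G$ and $M$ form sets $\Delta\supset\Delta_M$. As in \cite{K03}, $X_M$ is $X_*(A)$ modulo the coroots of $M$, and $w_M:M(L)\to X_M$ is the natural homomorphism. For $\alpha\in\Delta\setminus\Delta_M$ the fundamental weight $\omega_\alpha$ is a linear form on $X_M$. For $b\in G(L)$ and a dominant coweight $\mu$ we put
\[
X^G_\mu(b)=\{x\in G(L)/K: x^{-1}b\sigma(x)\in K\mu(\varpi)K\}.
\]

We call $b\in M(L)$ \emph{$P$-positive} if its $M$-dominant Newton point $\nu$ satisfies $\la a,\nu\ra>0$ for all roots $a$ in $N$. The elements treated in \cite{K03} are the $P$-positive ones that are basic in $M(L)$.

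Write $x\in G(L)/K$ as $x=nmK=\bar n\bar mK$, with $n\in N(L)$, $\bar n\in\bar N(L)$ and $m,\bar m\in M(L)$. The \emph{defect} of $x$ is
\[
e_P(x)=w_M(m)-w_M(\bar m)\in X_M.
\]
It is a non-negative combination of simple coroots, and it vanishes exactly when $x\in M(L)K/K$ (see \cite[\S2]{K03} or Lemma \ref{recog}).

Finally, let $w$ be a Coxeter element of the Weyl group $W$. We define $c_\alpha$ to be the least real number $c$ such that
\begin{equation}\label{calpha}
\omega_\alpha+w\omega_\alpha+\dots+w^{m-1}\omega_\alpha\in c\cdot\Conv(W\omega_\alpha)\qquad\text{for all }m\ge1.
\end{equation}
It does not depend on $w$.

\begin{thm}\label{main}
Let $b\in M(L)$ be $P$-positive, and let $\alpha\in\Delta\setminus\Delta_M$.
\begin{enumerate}
\item For every dominant coweight $\mu$ and every $x\in X^G_\mu(b)$ we have
\[
0\le\la\omega_\alpha,e_P(x)\ra\le c_\alpha\,\la\omega_\alpha,\mu-w_M(b)\ra .
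\]
\item For every $P$-positive $b\in A(L)$ the constant $c_\alpha$ is best possible. With any smaller constant the inequality fails for some $\mu$ and $x$, even if an additive error depending on $b$ is allowed.
\item In Bourbaki's numbering, $c_{\alpha_r}$ has the following values.
\[
\begin{array}{l|l}
A_{n-1}&\max(r,\ n-r)\\
B_n,\ C_n&\max(r,\ n-\lfloor r^2/2\rfloor/r)\\
D_n\ (n\ge4)&\max(r,\ n-1-\lfloor r^2/2\rfloor/r)\text{ if }r\le n-2,\quad n-1\text{ if }r\ge n-1\\
E_6&5,\ 4,\ 9/2,\ 4,\ 9/2,\ 5\\
E_7&6,\ 19/3,\ 6,\ 6,\ 6,\ 6,\ 19/3\\
E_8&10,\ 10,\ 10,\ 10,\ 39/4,\ 10,\ 10,\ 10\\
F_4&4,\ 4,\ 4,\ 4\\
G_2&2,\ 2
\end{array}
\]
\end{enumerate}
\end{thm}

Part (1) contains both halves of \cite[Theorem 1.1]{K03}. The non-negativity of the right side is Mazur's inequality. If $w_M(b)=\mu$ in $X_M$, then $e_P(x)=0$, so $x$ comes from $M$, and it lies in $X^M_\mu(b)$ by \cite[Lemma 2.2]{K03}. The constant depends neither on $\mu$ nor on how well the slopes of $b$ are separated. Among the elements in (2) there are, for every $P$, some that are basic in $M(L)$.

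For $GL_n$ the theorem says the following. Let $\mathcal V_1\oplus\mathcal V_2$ be an isocrystal of dimension $n$, with $\dim\mathcal V_1=r$ and with all slopes of $\mathcal V_1$ larger than those of $\mathcal V_2$. Let $\Lambda$ be a lattice whose Hodge polygon passes at distance $\delta$ below the corresponding break point of the Newton polygon. Then
\[
\operatorname{length}\ \Lambda/(\Lambda\cap\mathcal V_1\oplus\Lambda\cap\mathcal V_2)\le\max(r,n-r)\,\delta ,
\]
and the factor $\max(r,n-r)$ cannot be lowered. The case $\delta=0$ is Katz's theorem \cite[1.6.1]{Katz}.

We prove the inequality in \S\ref{sec.ineq}, for all quasi-split groups and all points of the Bruhat-Tits building (Theorem \ref{general}). It is deduced from a bound on the Hodge points of the powers of $b\sigma$ (Theorem \ref{iterates}). In \S\ref{sec.opt} we show that the constants are optimal for every quasi-split group. For $b$ in the maximal torus we also find the largest defect, as a function of $\mu$, up to a bounded error (Theorem \ref{asymp}). In \S\ref{sec.rem} the inequality is extended to arbitrary reductive groups and parahoric levels. We do not determine the exact maximum for an individual pair $(\mu,b)$; see Question \ref{quest}.

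Let us describe earlier work. Mazur's inequality for groups is due to Rapoport and Richartz \cite{RR}, and its converse was completed by Gashi \cite{Gashi}. Kottwitz's decomposition was extended to non-basic $b$ and to further groups in \cite{V08,MV,CKV}, and to Iwahori level in \cite{GHKR}. G\"ortz, He and Nie \cite{GHN} proved it for all reductive groups and all parahoric levels. These decomposition theorems concern the case in which the gap is zero.

In another direction, Rapoport and Zink \cite{RZ} and Rousseau \cite{Rou} bound the distance from a point of the building to the minimal set of Frobenius; see also \cite{CN}. Their bounds involve the whole displacement of the point, and not the gap at one break point. The closest result that we know is Katz's slope estimate \cite[1.4.3, 1.5.1]{Katz}, which gives Theorem \ref{iterates} for $GL_n$ and the two end nodes. Applied to exterior powers it gives the other nodes of $GL_n$, but with $\binom nr-1$ in place of $\max(r,n-r)$.

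Our method is to move a point of the building so as to decrease its Hodge point as fast as possible, and to show that progress is slowest when Frobenius looks locally like a Coxeter element. Several ingredients are borrowed. The retractions and the contraction argument in \S\ref{sec.dist} follow \cite{K03}. The local form of Frobenius in \S\ref{local} comes from B\'edard's algorithm \cite{Bed}, as used in \cite{V14,PWZ}. The examples in \S\ref{sec.opt} use an argument of Lusztig \cite{Lus}. That Coxeter elements govern the Hodge-Newton indecomposable case is also a theme of \cite{HNY,Nie}.

\section{Distances and retractions}\label{sec.dist}
\subsection{Notation}
Until \S\ref{sec.rem}, $G$ is any quasi-split connected reductive group over $F$. Fix opposite Borel subgroups $B=TU$ and $\bar B=T\bar U$ over $F$. Let $S$ be the maximal $L$-split subtorus of $T$, and let $\cN$ be its normalizer in $G(L)$. Put $V=X_*(S)\otimes\mathbf R$. We use the system of non-divisible roots of $S$, with base $\Delta$, Weyl group $W$ and longest element $w_0$. We give $V$ an inner product invariant under $W$ and $\sigma$.

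The dominant element of $Wv$ is written $v^+$, and $v\le v'$ means that $v'-v$ is a non-negative real combination of simple coroots. For a $\sigma$-orbit $\cO\subset\Delta$ we put $\omega_\cO=\sum_{\alpha\in\cO}\omega_\alpha$. We will use the following standard fact twice.
\begin{equation}\label{chamber}
\parbox{0.82\textwidth}{If $\lambda\in V^*$ maximizes $\la\cdot,v\ra$ on $W\lambda$, then $u^{-1}\lambda$ and $u^{-1}v$ are both dominant for some $u\in W$.}
\end{equation}

Let $\cB$ be the extended building of $G$ over $L$; see \cite{BT,KP} for the facts about it used below. It is a complete metric space, with unique geodesics, on which $G(L)\rtimes\la\sigma\ra$ acts. We identify the apartment of $S$ with $V$ in such a way that $\sigma$ fixes $0$ and $\lambda(\varpi)$ acts as translation by $\lambda$, for $\lambda\in X_*(S)$. With this sign, each element of $U(L)$ fixes a translate of the antidominant cone, and each element of $\bar U(L)$ fixes a translate of the dominant cone. For split $G$ we take $0$ to be the point with stabilizer $K$.

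\subsection{The vector-valued distance}
For $x,y\in\cB$ choose $g\in G(L)$ with $gx,gy\in V$, and put $\bd(x,y)=(gy-gx)^+$. Its length is the distance $\dist(x,y)$. For split $G$, the coset $gK$ lies in $X^G_\mu(b)$ exactly when the point $x=g\cdot0$ satisfies $\bd(x,b\sigma x)=\mu$.

The retraction $\rho_B:\cB\to V$ sends $uv$ to $v$, for $u\in U(L)$ and $v\in V$. Similarly one has $\rho_{\bar B}$. Both retractions are $1$-Lipschitz, and for $\rho=\rho_B$ or $\rho_{\bar B}$ we have
\begin{equation}\label{retr}
\rho(y)-\rho(x)\le\bd(x,y).
\end{equation}
To see this, cut the segment $[x,y]$ into pieces, each lying in a translate of $V$ by $U(L)$, respectively $\bar U(L)$. Moving $x,z$ into $V$ with $z-x$ dominant, we deduce
\begin{equation}\label{triangle}
\bd(x,z)\le\bd(x,y)+\bd(y,z).
\end{equation}

\subsection{Recognizing the building of a Levi subgroup}
Let $P=MN$ be a standard parabolic subgroup over $L$, and let $\mathfrak a_M$ be the space of $W_M$-fixed vectors in $V$. The extended building of $M$ is the convex subset $\cB(M)=M(L)\cdot V$ of $\cB$. It is the product of $\mathfrak a_M$ and the reduced building of $M$. Its own distance function $\bd_M$ satisfies $\bd=(\bd_M)^+$.

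Every $x\in\cB$ can be written as $x=nz=\bar n\bar z$, with $n\in N(L)$, $\bar n\in\bar N(L)$ and uniquely determined $z,\bar z\in\cB(M)$. Let $r_P(x)$ and $r_{\bar P}(x)$ be the $\mathfrak a_M$-components of $z$ and $\bar z$. They are the orthogonal projections of $\rho_B(x)$ and $\rho_{\bar B}(x)$ to $\mathfrak a_M$. We put
\[
e_P(x)=r_P(x)-r_{\bar P}(x).
\]
This function is $M(L)$-invariant. For split $G$ it extends the one in the introduction, via $X_M\otimes\mathbf R=\mathfrak a_M$.

\begin{lem}\label{recog}
We have $\la\omega_\alpha,e_P(x)\ra\ge0$ for all $\alpha\in\Delta\setminus\Delta_M$. All these numbers vanish if and only if $x\in\cB(M)$.
\end{lem}
\begin{proof}
Let $\omega$ be the sum of these $\omega_\alpha$, and let $\xi\in\mathfrak a_M$ correspond to $\omega$ under the inner product. For large $t$, $n$ fixes $z-t\xi$ and $\bar n$ fixes $\bar z+t\xi$. So both points are at distance $t|\xi|$ from $x$, and
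\[
4t^2|\xi|^2\ge\dist(z-t\xi,\bar z+t\xi)^2=\dist(z,\bar z)^2-4t\la\omega,e_P(x)\ra+4t^2|\xi|^2 .
\]
Hence $\la\omega,e_P(x)\ra\ge0$. If equality holds, then $z=\bar z$ and $x$ is the midpoint of $z-t\xi$ and $z+t\xi$, so $x=z\in\cB(M)$. The converse is clear. The inequality for a single $\alpha$ is the one just proved, applied to the maximal parabolic subgroup attached to $\alpha$.
\end{proof}

\subsection{Newton points}
Let $b\in G(L)$, let $\nu\in V$ be its dominant Newton point, and put $\Phi=b\sigma$. The vector $\nu$ is fixed by $\sigma$. By \cite[4.3, 6.2]{K85}, after a $\sigma$-conjugation $b$ lies in the centralizer of $\nu$, has Newton point $\nu$ there, and satisfies
\begin{equation}\label{decent}
\Phi^s=(s\nu)(\varpi)\,\sigma^s
\end{equation}
for some $s\ge1$ such that $\sigma^s$ is trivial on $V$. Then $\Phi^s$ acts on $V$ as translation by $s\nu$. It follows that $\frac1m\bd(x,\Phi^mx)\to\nu$ for every $x\in\cB$. For a $\sigma$-orbit $\cO$ and $m\ge1$ we put
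\[
\delta_m^\cO(x)=\la\omega_\cO,\ \bd(x,\Phi^mx)-m\nu\ra .
\]
By \eqref{triangle} this is subadditive in $m$, and $\delta^\cO_m(x)/m\to0$. Therefore
\begin{equation}\label{mazur}
0\le\delta_m^\cO(x)\le m\,\delta_1^\cO(x).
\end{equation}

Now let $P=MN$ be standard and defined over $F$, and let $b\in M(L)$ be $P$-positive, in the same sense as before. Then $\nu$ is also the $M$-dominant Newton point of $b$, and \eqref{decent} can be arranged by $\sigma$-conjugation in $M(L)$. Let $\chi\in V^*$ be fixed by $W_M$ and $\sigma$. Then $\Phi$ changes the function $\la\chi,r_P(\cdot)\ra$ by a constant, which is $\la\chi,\nu\ra$ by \eqref{decent}. Thus
\begin{equation}\label{central}
\la\chi,\bd_M(z,\Phi^mz)\ra=\la\chi,r_P(\Phi^mz)-r_P(z)\ra=m\la\chi,\nu\ra\qquad(z\in\cB(M)).
\end{equation}

\begin{lem}\label{contract}
Let $b\in M(L)$ be $P$-positive, let $\cO\subset\Delta\setminus\Delta_M$, and let $x\in\cB$. Then $\la\omega_\cO,e_P(x)\ra\le\delta_m^\cO(x)$ for some $m\ge1$.
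\end{lem}
\begin{proof}
We may assume \eqref{decent}. Write $x=nz$ as above, and let $m$ be a multiple of $s$. Then $\Phi^mx=n_m\Phi^mz$, where $n_m=(m\nu)(\varpi)\,\sigma^m(n)\,(m\nu)(\varpi)^{-1}$. The elements $\sigma^m(n)$ stay bounded and $\nu$ is positive on the roots in $N$, so $n_m\to1$. For large $m$, therefore, $n_m$ fixes $x$, and $\bd(x,\Phi^mx)=\bd(x,\Phi^mz)$. Since $r_P=r_{\bar P}$ on $\cB(M)$, \eqref{retr} and \eqref{central} give
\[
\la\omega_\cO,\bd(x,\Phi^mz)\ra\ge\la\omega_\cO,r_{\bar P}(\Phi^mz)-r_{\bar P}(x)\ra=\la\omega_\cO,m\nu+r_P(x)-r_{\bar P}(x)\ra .\qedhere
\]
\end{proof}

\section{Coxeter elements}\label{sec.cox}
\subsection{Notation}\label{coxnot}
This section concerns root systems only. We assume that the coroots span $V$ and that $\sigma$ permutes the connected components of $\Delta$ transitively. This is the case when $G$ is adjoint and $F$-simple. We fix a $\sigma$-orbit $\cO$, write $\omega=\omega_\cO$, and put
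\[
D(v)=\la\omega,v^+\ra=\max_{u\in W}\la u\omega,v\ra,\qquad\|v\|=D(v)+D(-v).
\]
Since $\cO$ meets every component, $D(v)>0$ for $v\ne0$. So $\|\cdot\|$ is a norm on $V$, invariant under $W$ and $\sigma$. The dual norm on $V^*$ is written $\|\cdot\|^*$. For dominant $v$ we have $\|v\|=\la\omega,v-w_0v\ra$.

Let $k$ be the number of $\sigma$-orbits in $\Delta$. A \emph{Coxeter element} is a product of $k$ simple reflections, one from each orbit.

\subsection{Two lemmas about Weyl groups}
\begin{lem}\label{fixed}
Let $w=s_{\alpha_1}\cdots s_{\alpha_j}$, where the $\alpha_i\in\Delta$ lie in distinct $\sigma$-orbits. Then the fixed space of $w\sigma$ in $V$ has dimension $k-j$. In particular $w\sigma-1$ is invertible if $w$ is a Coxeter element.
\end{lem}
\begin{proof}
Suppose that $w\sigma v=v$. Then $\sigma v-v=\sigma v-w\sigma v=\sum a_i\alpha_i^\vee$, where $a_i=\la\alpha_i,s_{\alpha_{i+1}}\cdots s_{\alpha_j}\sigma v\ra$. Each $\omega_{\cO'}$ kills $\sigma v-v$, so all $a_i$ vanish. This means that $\sigma v=v$ and that all $\alpha_i$ vanish on $v$. Conversely, such $v$ are fixed by $w\sigma$, and they form a space of dimension $k-j$.
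\end{proof}

\begin{lem}\label{bruhat}
Let $y\in W$, and suppose that $y\sigma$ fixes none of the weights $\omega_{\cO'}$. Then there is a Coxeter element $w$ such that
\[
w\sigma v-v\in\Conv\bigl(W(y\sigma v-v)\bigr)
\]
for every dominant $v$ in $V$ or $V^*$.
\end{lem}
\begin{proof}
By hypothesis a reduced word for $y$ contains a letter from every orbit. So $y\ge w$ in the Bruhat order, for some Coxeter element $w$. It is now enough to prove the displayed inclusion for an arbitrary $w\in W$ and $y=s_\beta w$, where $\beta$ and $w^{-1}\beta$ are positive roots. We treat $V$; the case of $V^*$ is the same.

The numbers $a=\la\beta,v\ra$ and $a'=\la\beta,w\sigma v\ra$ are non-negative. Put $\eta=y\sigma v-v$. Then $w\sigma v-v=\eta+a'\beta^\vee$ and $s_\beta\eta=\eta+(a+a')\beta^\vee$. So $w\sigma v-v$ lies between $\eta$ and $s_\beta\eta$.
\end{proof}

\subsection{Definition of the constants}\label{const}
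For $\mu\in V$ we put
\[
\Theta(\mu)=\max_{w,\,u}\ \|(w\sigma-1)^{-1}u\mu\|,
\]
where $w$ runs through the Coxeter elements and $u$ through $W$. This function is $W$-invariant and is a maximum of finitely many linear forms. So it is the support function of a $W$-stable polytope in $V^*$. We put
\[
c(\Delta,\cO)=\max_{\mu\ne0}\ \Theta(\mu)/D(\mu).
\]
Now let $G$ be any quasi-split group, and let $\cO$ be a $\sigma$-orbit in $\Delta$. We define
\[
c_\cO=\max_J\ c(J,\cO),
\]
where $J$ runs through the $\sigma$-stable subsets of $\Delta$ that contain $\cO$ and whose components are permuted transitively by $\sigma$. In \S\ref{values} we check that $c_{\{\alpha\}}=c_\alpha$ when $G$ is split.

We return to the assumptions of \S\ref{coxnot}.

\begin{lem}\label{extremal}
For every dominant $\mu$ there are a dominant $v$ and a Coxeter element $w$ such that $\|v\|=\Theta(\mu)$ and $(w\sigma v-v)^+\le\mu$.
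\end{lem}
\begin{proof}
Choose $v'$ and a Coxeter element $w'$ with $\|v'\|=\Theta(\mu)$ and $w'\sigma v'-v'\in W\mu$. Write $v'=uv$ with $u\in W$ and $v$ dominant. Then $y\sigma:=u^{-1}w'\sigma u$ has no non-zero fixed vector, and $y\sigma v-v\in W\mu$. Now apply Lemma \ref{bruhat}.
\end{proof}

\subsection{A direction of descent}
The next lemma is the main step.

\begin{lem}\label{descent}
Let $E$ be the support function of a $W$-stable polytope $\Pi\subset V^*$, and assume that $E\ge\Theta$. Let $\mu\in V$ be non-zero and let $\tau\in W\sigma$. Assume that whenever $u\in W$ is such that $u^{-1}\mu$ is dominant, $u^{-1}\tau u$ fixes none of the $\omega_{\cO'}$. Then there is $v\in V$ with $\|v\|=1$ such that
\[
E\bigl(\mu+t(\tau v-v)\bigr)\le E(\mu)-t\qquad\text{for all small }t>0.
\]
\end{lem}
\begin{proof}
Let $\Gamma$ be the face of $\Pi$ on which $\la\cdot,\mu\ra$ takes its maximum $E(\mu)$. We claim that
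\begin{equation}\label{claim}
\|\lambda-\tau^{-1}\lambda\|^*\ge1\qquad\text{for all }\lambda\in\Gamma .
\end{equation}
By \eqref{chamber} there is $u\in W$ such that $\lambda'=u^{-1}\lambda$ and $\mu'=u^{-1}\mu$ are dominant. Lemma \ref{bruhat} applies to $y\sigma=u^{-1}\tau u$ and yields a Coxeter element $w$. The dual norm is convex, symmetric, and invariant under $W$ and $\sigma$. Hence
\[
\|\lambda-\tau^{-1}\lambda\|^*=\|y\sigma\lambda'-\lambda'\|^*\ge\|w\sigma\lambda'-\lambda'\|^*=\|(w\sigma)^{-1}\lambda'-\lambda'\|^* .
\]
For $v'=(w\sigma-1)^{-1}\mu'$ we have
\[
\la(w\sigma)^{-1}\lambda'-\lambda',v'\ra=\la\lambda',\mu'\ra=E(\mu)\ge\Theta(\mu)\ge\|v'\|>0 .
\]
This proves \eqref{claim}.

So the convex set $(1-\tau^{-1})\Gamma$ is disjoint from the open unit ball of $V^*$. Separating the two, we get $v$ with $\|v\|=1$ and $\la\lambda-\tau^{-1}\lambda,v\ra\ge1$ for all $\lambda\in\Gamma$. In other words $\la\lambda,\tau v-v\ra\le-1$ on $\Gamma$. Since $\Pi$ is a polytope, for small $t>0$ we have
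\[
E\bigl(\mu+t(\tau v-v)\bigr)=E(\mu)+t\max_{\lambda\in\Gamma}\la\lambda,\tau v-v\ra .\qedhere
\]
\end{proof}

\section{Proof of the inequality}\label{sec.ineq}
\subsection{Frobenius near a point of the building}\label{local}
For $x\in V$ let $K_x$ be the parahoric subgroup of $G(L)$ attached to $x$, and let $K_x^+$ be its pro-unipotent radical. The group $K_x^+$ fixes a neighborhood of $x$ in $V$. The quotient $H_x=K_x/K_x^+$ is a connected reductive group over the residue field of $L$, with a maximal torus $\bar S$ coming from $S$.

The following lemma is known (see \cite{PWZ}), but its proof is short.

\begin{lem}\label{zip}
Let $H$ be a connected reductive group over the residue field of $L$, with maximal torus $\bar S$. Let $P_i=M_iU_i$ $(i=1,2)$ be parabolic subgroups with $\bar S\subset M_i$. Let $\varphi:M_1\to M_2$ be a Frobenius-semilinear isomorphism preserving $\bar S$. Consider the equivalence relation on $H$ given by
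\[
h\sim u_1\,l\,h\,\varphi(l)^{-1}u_2\qquad(u_i\in U_i,\ l\in M_1).
\]
Then every equivalence class meets the normalizer of $\bar S$.
\end{lem}
\begin{proof}
We use induction on $\dim H$. If $M_1=H$, this is Lang's theorem. Otherwise the Bruhat decomposition shows that a given class contains an element $h'n$, where $h'\in M_1$ and $n$ normalizes $\bar S$. In the group $M_1$ consider the parabolic subgroups
\[
M_1'U_1'=\varphi^{-1}(M_2\cap n^{-1}P_1n),\qquad M_2'U_2'=M_1\cap nP_2n^{-1},
\]
and the isomorphism $\varphi':M_1'\to M_2'$ given by $\varphi'(l)=n\varphi(l)n^{-1}$. They define a relation $\sim'$ on $M_1$. By induction it suffices to show that $h'\sim'h''$ implies $h'n\sim h''n$.

For $l\in M_1'$ we have $lh'\varphi'(l)^{-1}n=l(h'n)\varphi(l)^{-1}$. For $u\in U_2'$ we have $h'un\in h'nU_2$. For $u\in U_1'$ we have $n\varphi(u)^{-1}n^{-1}\in U_1$, so that $u(h'n)\varphi(u)^{-1}\in U_1uh'n$. These three observations prove the implication.
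\end{proof}

\begin{prop}\label{model}
Let $x\in V$ and $\Phi\in G(L)\sigma$. Then there is $\phi\in\cN\sigma$ such that $\Phi$ is conjugate under $K_x$ to an element of $\phi K_x^+$.
\end{prop}
\begin{proof}
For hyperspecial $x$ this is contained in \cite[Theorem 1.1]{V14}. In general $G(L)=K_x\cN K_{\sigma x}$, so we may assume that $\Phi=\phi h$ with $\phi\in\cN\sigma$ and $h\in K_x$. Put $x'=\phi^{-1}x$. For $g\in K_x\cap K_{x'}$ the element $g^\phi=\phi g\phi^{-1}$ lies in $K_x$, and conjugating $\Phi$ by it replaces $h$ by $gh(g^\phi)^{-1}$.

Let $P_1=M_1U_1$ be the parabolic subgroup of $H_x$ generated by $\bar S$ and the root groups of the affine roots $\psi$ with $\psi(x)=0$ and $\psi(x')\ge0$. Define $P'=M'U'$ in $H_{x'}$ by exchanging $x$ and $x'$. Both $M_1$ and $M'$ are generated by $\bar S$ and the root groups of the affine roots vanishing at $x$ and $x'$, and in this way they are identified with each other. The image of $K_x\cap K_{x'}$ in $H_x\times H_{x'}$ contains $U_1\times1$, $1\times U'$ and the graph of this identification.

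Conjugation by $\phi$ induces a Frobenius-semilinear isomorphism $H_{x'}\to H_x$. Let $P_2=M_2U_2$ be the image of $P'$, and let $\varphi$ be the resulting map $M_1\simeq M'\to M_2$. We have shown that the image of $h$ in $H_x$ can be replaced by any equivalent element, in the sense of Lemma \ref{zip}. So we may assume that it normalizes $\bar S$. Then $h\in(\cN\cap K_x)K_x^+$, and we absorb the first factor into $\phi$.
\end{proof}

\begin{lem}\label{straight}
Let $x\in V$, $\phi\in\cN\sigma$ and $\Phi\in\phi K_x^+$. Suppose that $\mu=\phi x-x$ is dominant, and that the linear part of $\phi$ fixes $\omega_{\cO'}$. Then $\delta_1^{\cO'}(x)=0$.
\end{lem}
\begin{proof}
Let $P=MN$ be the standard parabolic subgroup with $\Delta_M=\Delta\setminus\cO'$, and put $\beta(z)=\la\omega_{\cO'},r_{\bar P}(z)\ra$. Each element of $\bar P(L)$ changes $\beta$ by a constant. Let $Q$ be the subgroup on which this constant is zero. It contains every element of $\bar P(L)$ that has a fixed point in $\cB$. By hypothesis $\phi$ normalizes $\bar P(L)$ and changes $\beta$ by the constant $\la\omega_{\cO'},\mu\ra$. Hence $\phi$ normalizes $Q$.

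Put $y=\phi x=x+\mu$. Since $\mu$ is dominant, $K_y^+\cap N(L)\subset K_x^+$. The Iwahori decomposition therefore gives
\[
K_y^+=\bigl(K_y^+\cap N(L)\bigr)\bigl(K_y^+\cap\bar P(L)\bigr)\subset K_x^+Q .
\]
It follows by induction that $\Phi^m\in K_x^+Q\phi^m$ for all $m\ge0$, because
\[
\Phi\cdot K_x^+Q\phi^m=\phi K_x^+Q\phi^m=K_y^+Q\phi^{m+1}\subset K_x^+Q\phi^{m+1}.
\]
So $\bd(x,\Phi^mx)=\bd(x,q\phi^mx)$ for some $q\in Q$, and \eqref{retr} gives
\[
\la\omega_{\cO'},\bd(x,\Phi^mx)\ra\ge\beta(q\phi^mx)-\beta(x)=m\la\omega_{\cO'},\mu\ra .
\]
Dividing by $m$ and passing to the limit, we get $\la\omega_{\cO'},\nu\ra\ge\la\omega_{\cO'},\mu\ra$. Since $\mu=\bd(x,\Phi x)$, the lemma follows from \eqref{mazur}.
\end{proof}

\subsection{Descent in the building}
We will use Ekeland's principle \cite{Ek}, in the following form. Let $f$ be a continuous non-negative function on a complete metric space $(X,d)$, and let $x\in X$. Then there is $p\in X$ such that $d(x,p)\le f(x)-f(p)$, and such that no $p'\ne p$ satisfies $d(p,p')\le f(p)-f(p')$.

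\begin{prop}\label{ekeland}
Assume that $G$ is adjoint and $F$-simple. Fix $\cO$, and let $E$ be as in Lemma \ref{descent}. For every $x\in\cB$ there is $p\in\cB$ such that $\delta_1^{\cO'}(p)=0$ for at least one orbit $\cO'$, and such that for all $m\ge1$
\[
\delta_m^\cO(x)-\delta_m^\cO(p)\le E\bigl(\bd(x,\Phi x)\bigr)-E\bigl(\bd(p,\Phi p)\bigr).
\]
\end{prop}
\begin{proof}
By \eqref{triangle}, the function
\[
d(y,z)=\|\bd(y,z)\|=\la\omega_\cO,\bd(y,z)+\bd(z,y)\ra
\]
is a metric on $\cB$. It is bi-Lipschitz equivalent to $\dist$, hence complete. Apply Ekeland's principle to the function $f(y)=E(\bd(y,\Phi y))$ and the point $x$, obtaining $p$. We have
\[
\bd(x,\Phi^mx)\le\bd(x,p)+\bd(p,\Phi^mp)+\sigma^m\bd(p,x).
\]
Therefore $\delta_m^\cO(x)-\delta_m^\cO(p)\le d(x,p)\le f(x)-f(p)$, which is the asserted inequality.

Suppose that $\delta_1^{\cO'}(p)>0$ for all $\cO'$. By Proposition \ref{model} we may conjugate so that $p\in V$ and $\Phi\in\phi K_p^+$ with $\phi\in\cN\sigma$. Let $\mu=\phi p-p$, and let $\tau\in W\sigma$ be the linear part of $\phi$. Then $\mu\ne0$, since $\la\omega_\cO,\mu^+\ra>\la\omega_\cO,\nu\ra\ge0$. If $u\in W$ is such that $u^{-1}\mu$ is dominant, we may conjugate by a representative of $u$ and apply Lemma \ref{straight}. We find that $u^{-1}\tau u$ fixes no $\omega_{\cO'}$.

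Thus Lemma \ref{descent} applies and gives a vector $v$. For small $t>0$ the point $p'=p+tv$ is fixed by $K_p^+$. So $\Phi p'=\phi p'$ lies in $V$, and $\Phi p'-p'=\mu+t(\tau v-v)$. Hence $f(p)-f(p')\ge t=d(p,p')$. This contradicts the choice of $p$.
\end{proof}

\subsection{The iterates of Frobenius}
\begin{thm}\label{iterates}
Let $G$ be quasi-split, let $b\in G(L)$, and let $\cO$ be a $\sigma$-orbit in $\Delta$. For all $x\in\cB$ and all $m\ge1$ we have
\[
0\le\la\omega_\cO,\ \bd(x,(b\sigma)^mx)-m\nu\ra\le c_\cO\,\la\omega_\cO,\ \bd(x,b\sigma x)-\nu\ra .
\]
\end{thm}
\begin{proof}
We must show that $\delta_m^\cO(x)\le c_\cO\delta_1^\cO(x)$, and we use induction on $|\Delta|$. Both sides depend only on the images of $b$ and $x$ for the $F$-simple factor of $G_{\rm ad}$ containing $\cO$. So we may assume that $G$ is adjoint and $F$-simple. Proposition \ref{ekeland}, with $E=c_\cO D$, gives a point $p$ with
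\[
\delta_m^\cO(x)-\delta_m^\cO(p)\le c_\cO\bigl(\delta_1^\cO(x)-\delta_1^\cO(p)\bigr).
\]
It is therefore enough to prove the theorem for $p$. By \eqref{mazur} we may assume that $\delta_1^\cO(p)>0$.

Let $I$ be the union of the orbits $\cO'$ with $\delta_1^{\cO'}(p)>0$. It is a proper $\sigma$-stable subset of $\Delta$ containing $\cO$. Hence some $\beta\in\Delta\setminus I$ is joined to a root in $I$. The $\sigma$-average $\bar\mu$ of $\bd(p,\Phi p)$ is dominant, and $\bar\mu-\nu=\sum_{\alpha\in I}a_\alpha\alpha^\vee$ with all $a_\alpha>0$. It follows that $\la\beta,\nu\ra>0$.

From now on $\cO'$ denotes the orbit of $\beta$, and $P=MN$ is the standard parabolic subgroup with $\Delta_M=\Delta\setminus\cO'$. After conjugating $\Phi$ and $p$, we may assume that $b$ lies in $M(L)$ and is $P$-positive. Since $\delta_1^{\cO'}(p)=0$, \eqref{mazur} shows that $\delta_j^{\cO'}(p)=0$ for all $j$. Lemmas \ref{contract} and \ref{recog} now show that $p\in\cB(M)$.

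Put $\eta=\bd_M(p,\Phi^jp)$. By \eqref{central} and the vanishing of $\delta_j^{\cO'}(p)$, we have
\[
\la\omega_{\cO'},\eta\ra=j\la\omega_{\cO'},\nu\ra=\la\omega_{\cO'},\eta^+\ra .
\]
By \eqref{chamber} this forces $\eta\in W_M\eta^+$. As $\eta$ is $M$-dominant, $\eta=\eta^+=\bd(p,\Phi^jp)$. Moreover $\omega_\cO$ differs from its analog for $M$ by a form fixed by $W_M$ and $\sigma$, and such a form kills $\eta-j\nu$ by \eqref{central}. So $\delta_j^\cO(p)$ has the same value for $M$ as for $G$, for every $j$. The constant $c_\cO$ for $M$ is at most that for $G$, and the induction hypothesis finishes the proof.
\end{proof}

Combining Theorem \ref{iterates} with Lemmas \ref{recog} and \ref{contract}, we get the general form of our inequality.

\begin{thm}\label{general}
Let $G$ be quasi-split, let $P=MN$ be a standard parabolic subgroup over $F$, and let $b\in M(L)$ be $P$-positive. For every $\sigma$-orbit $\cO\subset\Delta\setminus\Delta_M$ and every $x\in\cB$ we have
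\[
0\le\la\omega_\cO,e_P(x)\ra\le c_\cO\,\la\omega_\cO,\ \bd(x,b\sigma x)-\nu\ra .
\]
\end{thm}

For split $G$ and $\alpha\notin\Delta_M$ we have $\la\omega_\alpha,\nu\ra=\la\omega_\alpha,w_M(b)\ra$. So Theorem \ref{general} gives Theorem \ref{main}(1), once we know that $c_{\{\alpha\}}=c_\alpha$.

\section{Optimality}\label{sec.opt}
\subsection{Points of Coxeter type}
\begin{lem}\label{points}
Assume that $G$ is adjoint and $F$-simple. Let $b\in T(L)$, and let $w$ be a Coxeter element. There is $g\in B(L)$ such that, uniformly for dominant $v\in V$,
\[
\bd(gv,\Phi gv)=(w\sigma v-v)^++O(1),\qquad\rho_B(gv)-\rho_{\bar B}(gv)=v-w_0v+O(1).
\]
\end{lem}
\begin{proof}
We write $\bar By\bar B$ for the double coset in $G(L)$ attached to $y\in W$. Let $w=s_1\cdots s_k$. Choose $u_i\ne1$ in the root subgroup of $U(L)$ belonging to $s_i$, and put $u=u_1\cdots u_k$. Then $ub\in\bar Bw\bar B$. The $\sigma$-conjugacy classes in $B(L)$ correspond bijectively to those in $T(L)$ \cite[3.6]{K97}. So there is $g\in B(L)$ with $g^{-1}b\sigma(g)=ub$. Each element of $\bar B(L)$ moves all dominant $v$ by a bounded distance. Since $\bd(gv,\Phi gv)=\bd(v,ub\sigma v)$, the first estimate follows.

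Let $y\in W$ be such that $g\in\bar By\bar B$. Then $\rho_B(gv)=v+O(1)$ and $\rho_{\bar B}(gv)=yv+O(1)$. It remains to prove that $y=w_0$, for which we argue as in \cite{Lus}. The equation $b\sigma(g)=g\cdot ub$ shows that $\bar B\sigma(y)\bar B$ meets $\bar By\bar Bs_1\bar B\cdots s_k\bar B$. Therefore $\sigma(y)=yw'$, where $w'$ is a subword of $s_1\cdots s_k$, and a letter $s_i$ can be omitted only if it shortens the product accumulated up to that point.

Now $w'\sigma=y^{-1}\sigma y$ has a fixed space of dimension $k$. By Lemma \ref{fixed}, $w'$ is the empty word. Thus $\sigma(y)=y$ and $ys_i<y$ for all $i$. Hence $ys<y$ for every simple reflection $s$, and $y=w_0$.
\end{proof}

\begin{thm}\label{asymp}
In the situation of Theorem \ref{general} assume that $G$ is adjoint and $F$-simple, and let $\Theta$ be the function attached to $\cO$. There are $C\in\mathbf R$ and $\mu_0\in V$, depending on $b$, with the following properties.
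\begin{enumerate}
\item We have $\la\omega_\cO,e_P(x)\ra\le\Theta(\bd(x,\Phi x))+C$ for all $x\in\cB$.
\item If $b\in T(L)$, then for every dominant $\mu$ there is $x\in\cB$ such that $\bd(x,\Phi x)\le\mu+\mu_0$ and $\la\omega_\cO,e_P(x)\ra\ge\Theta(\mu)-C$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), apply Proposition \ref{ekeland} with $E=\Theta$. The equation $\delta_1^{\cO'}(p)=0$ confines the dominant vector $\bd(p,\Phi p)$ to a bounded set depending only on $\nu$. By Theorem \ref{iterates}, $\delta_m^\cO(p)$ is then bounded independently of $m$ and $x$. Now use Lemma \ref{contract}.

For (2), take $v$ and $w$ as in Lemma \ref{extremal}, take $g$ as in Lemma \ref{points}, and put $x=gv$. Then $\la\omega_\cO,e_P(x)\ra=\|v\|+O(1)=\Theta(\mu)+O(1)$. The errors are uniform, because there are only finitely many $w$.
\end{proof}

\subsection{Sharpness of the constants}\label{sharp}
Let $G$, $P$, $\cO$ be as in Theorem \ref{general}, and let $b\in T(L)$ be $P$-positive. Let $\Delta'$ be the union of the components of $\Delta$ that meet $\cO$. Choose a dominant $\mu\ne0$ for $\Delta'$ with $\Theta(\mu)=c(\Delta',\cO)D(\mu)$. Apply Theorem \ref{asymp}(2) to $t\mu$, in the $F$-simple factor of $G_{\rm ad}$ with base $\Delta'$, and lift the resulting points to $\cB$. We obtain points $x_t$ with
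\begin{equation}\label{xt}
\delta_1^\cO(x_t)\le tD(\mu)+O(1),\qquad\la\omega_\cO,e_P(x_t)\ra\ge c(\Delta',\cO)\,tD(\mu)-O(1).
\end{equation}
Every point of $\cB$ is within a bounded distance of $G(L)\cdot0$, so we may take the $x_t$ in this orbit. Hence, for this $b$, no constant smaller than $c(\Delta',\cO)$ works in Theorem \ref{general}, even with an additive error. For split $G$ we will see that $c(\Delta',\{\alpha\})=c_\alpha$, and this proves Theorem \ref{main}(2).

\begin{thm}
For every quasi-split $G$ and every $\cO$, the constant $c_\cO$ is best possible in Theorems \ref{iterates} and \ref{general}.
\end{thm}
\begin{proof}
By Lemma \ref{contract} it is enough to treat Theorem \ref{general}. Choose $J$ with $c_\cO=c(J,\cO)$, and let $M_J$ be the corresponding standard Levi subgroup. Take $b=\lambda(\varpi)$ with $\lambda\in X_*(S)$ strictly dominant and fixed by $\sigma$. Construct points $x_t\in\cB(M_J)$ satisfying \eqref{xt} for the group $M_J$. On $\cB(M_J)$ the retractions for $G$ and $M_J$ agree, so $\la\omega_\cO,e_P(x_t)\ra$ is the same for the two groups.

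Now add to $\lambda$ a $\sigma$-fixed dominant coweight that is central in $M_J$. This does not change $e_P(x_t)$, nor the value of $\delta_1^\cO(x_t)$ for $M_J$. For each $t$ we can choose this coweight so large that $\bd_{M_J}(x_t,\Phi x_t)$ becomes dominant for $G$. As in the proof of Theorem \ref{iterates}, $\delta_1^\cO(x_t)$ is then also the same for $G$ and $M_J$. Letting $t\to\infty$, we get the theorem.
\end{proof}

\subsection{The constants for split groups}\label{values}
Assume now that $\Delta$ is connected, that the coroots span $V$, and that $\sigma$ acts trivially. Let $\cO=\{\alpha\}$ and $\omega=\omega_\alpha$. For a Coxeter element $w$ put
\[
\lambda_m=(\omega+w\omega+\dots+w^{m-1}\omega)^+ .
\]
This sequence is periodic, and the Coxeter number $h$ is a period.

\begin{lem}\label{theta}
The weights $\lambda_m$ do not depend on $w$, and $\Theta(\mu)=\max_m\la\lambda_m,\mu\ra$ for dominant $\mu$. If $w^m\omega=-\omega$, the maximum is attained at this $m$. In particular $c(\Delta,\{\alpha\})$ is the number $c_\alpha$ of \eqref{calpha}.
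\end{lem}
\begin{proof}
Any two Coxeter elements are linked by a chain of moves $w=sw_1\mapsto w'=w_1s$, where $s$ is the first letter of a reduced word \cite[V.6.1]{Bou}. For any fundamental weight $\omega_\beta$, the reflection $s$ carries the $w$-orbit of $\omega_\beta$ to its $w'$-orbit. Indeed $s\omega_\beta=\omega_\beta$ if $s\ne s_\beta$, and $sw\omega_\beta=\omega_\beta$ if $s=s_\beta$. So $\lambda_m$ is independent of $w$, and so is the condition $w^m\omega=-\omega$.

As $-w_0\omega$ is a fundamental weight, the condition that $w_0\omega$ lie in the $w$-orbit of $\omega$ is also independent of $w$. We check that it holds (this is also in \cite{YZ}). Take $w=w_+w_-$, where each $w_\pm$ is a product of commuting simple reflections and $w_-\omega=\omega$. Then $w_0=w_+w_-w_+\cdots$ with $h$ factors \cite[V.6, Ex.~2]{Bou}, and $w_+\omega=w\omega$. The condition follows.

For all $v\in V$ we have
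\begin{equation}\label{tele}
\la w\omega+\dots+w^m\omega,\ wv-v\ra=\la\omega-w^m\omega,v\ra .
\end{equation}
The right side is at most $\|v\|$. Letting $wv-v$ run through $W\mu$, we get $\la\lambda_m,\mu\ra\le\Theta(\mu)$. Conversely, take $v$ and $w$ as in Lemma \ref{extremal}, and take $m$ with $w^m\omega=w_0\omega$. The right side of \eqref{tele} is then $\|v\|=\Theta(\mu)$, and the left side is at most $\la\lambda_m,\mu\ra$. Finally, $w^m\omega=-\omega$ implies that $w^m\omega=w_0\omega$.
\end{proof}

We can now prove Theorem \ref{main}(3). Write $\mathcal P=\Conv(W\omega)$ and $\alpha=\alpha_r$. In the classical types we use the standard coordinates and $w=s_1s_2\cdots$.

\emph{Type $A_{n-1}$.} Here $w$ is an $n$-cycle, and $\mathcal P$ is defined in the hyperplane $\sum z_j=0$ by $-r/n\le z_j\le(n-r)/n$. For $0<m<n$ the largest and smallest coordinates of $\lambda_m$ are
\[
\min(m,r)-mr/n\qquad\text{and}\qquad\max(0,m+r-n)-mr/n .
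\]
Their extreme values are $\pm r(n-r)/n$, attained at $m=r$ and $m=n-r$. Hence $c_\alpha=\max(r,n-r)$.

\emph{Types $B_n$ and $C_n$.} Here $w$ acts by $e_1\mapsto e_2\mapsto\dots\mapsto e_n\mapsto-e_1$, so only $m=n$ matters. After scaling, $\omega=e_1+\dots+e_r$, and $\mathcal P$ is defined by $|z_j|\le1$ and $\sum|z_j|\le r$. The sum $\sum_{i<n}w^i\omega$ has coordinates $2j-r$ for $j\le r$, and $r$ for $j>r$. Its largest coordinate is $r$, and the absolute values of its coordinates add up to $nr-\lfloor r^2/2\rfloor$. This gives the stated value.

\emph{Type $D_n$.} Here $w$ acts by $e_1\mapsto\dots\mapsto e_{n-1}\mapsto-e_1$ and $e_n\mapsto-e_n$. For $r\le n-2$ the preceding computation applies, with $n-1$ in place of $n$. For $r\ge n-1$ we have $\omega=\frac12(1,\dots,1,\pm1)$. The polytope $\mathcal P$ lies in the cube $|z_j|\le\frac12$ and contains the part of that cube where $\sum|z_j|\le(n-2)/2$. One coordinate of $\lambda_{n-1}$ equals $(n-1)/2$, so $c_\alpha\ge n-1$.

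Clearly $\lambda_m\in(n-1)\mathcal P$ for $m\le n-1$. For $n\le m<2n-2$, the weight $-\lambda_m$ is conjugate to a sum of $m'\le n-2$ consecutive terms of the orbit. The coordinates of that sum have absolute value at most $m'/2$, and the last one at most $\frac12$. If $m'\ge2$, there is cancellation in one of the first $n-1$ coordinates. So in all cases the absolute values add up to at most $(n-1)(n-2)/2$. Thus $\lambda_m\in(n-1)\mathcal P$, and $c_\alpha=n-1$.

\emph{Exceptional types.} Take $w=w_+w_-$ as in the proof of Lemma \ref{theta}. The operator $\mathsf A=w_++w_-$ on $V^*$ is given by $\mathsf A\omega_\beta=2\omega_\beta-\beta$, and $\mathsf Aw^i\omega=w^{-i}\omega+w^{1-i}\omega$. Hence the weights $\lambda_m'=\sum_{-m/2<i\le m/2}w^i\omega$, which lie in $W\lambda_m$, satisfy
\[
\lambda'_0=0,\qquad\lambda'_1=\omega,\qquad\lambda'_{m+1}=\mathsf A\lambda'_m-\lambda'_{m-1}.
\]
If $w_0\omega=-\omega$, only $m=h/2$ matters. The recursion gives the following dominant weights $\lambda_{h/2}$, listed for $r=1,2,\dots$ by their coordinates in the basis of fundamental weights.
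\[
\begin{array}{l|l}
G_2&20,\ 02\\
F_4&0200,\ 2040,\ 0202,\ 0020\\
E_6&000200\ (r=2),\quad 022020\ (r=4)\\
E_7&0002000,\ 0120101,\ 0220200,\ 2004020,\ 0120301,\ 0002020,\ 0100101\\
E_8&00020200,\ 02202020,\ 02204020,\ 20060402,\\
&02404020,\ 20040200,\ 02202000,\ 00020000
\end{array}
\]
For $E_6$ and $r=1$ the weights $\lambda_1,\dots,\lambda_{11}$ are
\[
\omega_1,\ \omega_3,\ \omega_4,\ \omega_2+\omega_5,\ \omega_4+\omega_6,\ \omega_3+\omega_5,\ \omega_1+\omega_4,\ \omega_2+\omega_3,\ \omega_4,\ \omega_5,\ \omega_6 .
\]
Since $\omega_3=\mathsf A\omega_1$, the $m$-th weight for $r=3$ is the sum of the $(m-1)$-st and $(m+1)$-st weights for $r=1$. The cases $r=5,6$ follow by symmetry.

Now $c_\alpha$ is the largest ratio between the coefficient of a simple root in some $\lambda_m$ and its coefficient in $\omega$, and these ratios are read off from the plates of \cite{Bou}. For example, for $E_7$ and $r=7$ we have
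\[
2\lambda_9=(12,19,24,36,29,20,11),\qquad2\omega=(2,3,4,6,5,4,3)
\]
in the basis of simple roots, so that $c_\alpha=19/3$.

Finally, inspection of the resulting table shows that $c_\alpha$ does not increase when $\Delta$ is replaced by a connected subset containing $\alpha$. So the maximum that defines $c_{\{\alpha\}}$ in \S\ref{const} is attained at the full component of $\alpha$, and $c_{\{\alpha\}}=c_\alpha$. The proof of Theorem \ref{main} is complete.

\section{Remarks}\label{sec.rem}
\subsection{Arbitrary groups and parahoric levels}
Let $G$ be any connected reductive group over $F$. Over $L$ we may identify $G_{\rm ad}$ with its quasi-split inner form $G^*$. Then $b\sigma$ acts on the reduced building as $b^*\sigma^*$ for some $b^*\in G^*(L)$, where $\sigma^*$ is the Frobenius of $G^*$. Therefore Theorem \ref{iterates} holds for $G$, with the orbits and constants of $G^*$. So does Theorem \ref{general}, for any pair $P,\bar P$ of opposite parabolic subgroups of $G_L$ that are normalized by $b\sigma$ and for which the slopes of $b\sigma$ on $\Lie N$ are positive.

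Let $\mathcal K$ be a $\sigma$-stable standard parahoric subgroup, and let $z$ be a $\sigma$-fixed point of its facet. Let $g\mathcal K$ be a point of the set $X(\mu,b)_{\mathcal K}$ studied in \cite{GHN}. Thus $g^{-1}b\sigma(g)\in\mathcal K\tilde w\mathcal K$ for a $\mu$-admissible element $\tilde w$. Admissible elements are permissible \cite[\S11]{KR}, which means in particular that $\tilde wz-z\in\Conv(W\mu)$. So $x=gz$ satisfies $\bd(x,b\sigma x)\le\mu$, and
\[
\la\omega_\cO,e_P(gz)\ra\le c_\cO\,\la\omega_\cO,\mu-\nu\ra .
\]
When the right side vanishes for all $\cO\subset\Delta\setminus\Delta_M$, we find that $gz\in\cB(M)$. This is the containment that underlies the decomposition in \cite[Theorem A]{GHN}.

\subsection{The exact maximum}
Theorem \ref{main} gives the best bound that is linear in the gap, and Theorem \ref{asymp} gives the largest defect up to a bounded error when $b\in T(L)$. Neither gives its exact value on a particular set $X^G_\mu(b)$. In the setting of \cite{K03}, with $M$ maximal, there is a natural candidate that would refine both upper bounds. We have not been able to prove it.

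\begin{question}\label{quest}
Let $G$ be split, let $\Delta\setminus\Delta_M=\{\alpha\}$, and let $b$ be $P$-positive and basic in $M(L)$. Is it true that
\[
\la\omega_\alpha,e_P(x)\ra\le\max_{m\ge1}\bigl(\la\lambda_m,\mu\ra-m\la\omega_\alpha,w_M(b)\ra\bigr)
\]
for all $x\in X^G_\mu(b)$? If so, when is the bound attained?
\end{question}

\begin{thebibliography}{GHKR}
\bibitem[Be]{Bed} R.~B\'edard, \emph{On the Brauer liftings for modular representations}, J. Algebra \textbf{93} (1985).
\bibitem[Bo]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 4--6, Hermann, 1968.
\bibitem[BT]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local} I, II, Publ. Math. IH\'ES \textbf{41} (1972), \textbf{60} (1984).
\bibitem[CKV]{CKV} M.~Chen, M.~Kisin and E.~Viehmann, \emph{Connected components of affine Deligne-Lusztig varieties in mixed characteristic}, Compos. Math. \textbf{151} (2015).
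\bibitem[CN]{CN} C.~Cornut and M.-H.~Nicole, \emph{Cristaux et immeubles}, Bull. Soc. Math. France \textbf{144} (2016).
\bibitem[E]{Ek} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974).
\bibitem[G]{Gashi} Q.~Gashi, \emph{On a conjecture of Kottwitz and Rapoport}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010).
\bibitem[GHKR]{GHKR} U.~G\"ortz, T.~Haines, R.~Kottwitz and D.~Reuman, \emph{Affine Deligne-Lusztig varieties in affine flag varieties}, Compos. Math. \textbf{146} (2010).
\bibitem[GHN]{GHN} U.~G\"ortz, X.~He and S.~Nie, \emph{Fully Hodge-Newton decomposable Shimura varieties}, Peking Math. J. \textbf{2} (2019).
\bibitem[HNY]{HNY} X.~He, S.~Nie and Q.~Yu, \emph{Affine Deligne-Lusztig varieties with finite Coxeter parts}, Algebra Number Theory \textbf{18} (2024).
\bibitem[KP]{KP} T.~Kaletha and G.~Prasad, \emph{Bruhat-Tits theory: a new approach}, Cambridge Univ. Press, 2023.
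\bibitem[Ka]{Katz} N.~Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979).
\bibitem[Ko85]{K85} R.~Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math. \textbf{56} (1985).
\bibitem[Ko97]{K97} R.~Kottwitz, \emph{Isocrystals with additional structure} II, Compositio Math. \textbf{109} (1997).
\bibitem[Ko03]{K03} R.~Kottwitz, \emph{On the Hodge-Newton decomposition for split groups}, Int. Math. Res. Not. (2003); arXiv:math/0307052.
\bibitem[KR]{KR} R.~Kottwitz and M.~Rapoport, \emph{Minuscule alcoves for $GL_n$ and $GSp_{2n}$}, Manuscripta Math. \textbf{102} (2000).
\bibitem[L]{Lus} G.~Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. \textbf{38} (1976).
\bibitem[MV]{MV} E.~Mantovan and E.~Viehmann, \emph{On the Hodge-Newton filtration for $p$-divisible $\mathcal O$-modules}, Math. Z. \textbf{266} (2010).
\bibitem[N]{Nie} S.~Nie, \emph{Steinberg's cross-section of Newton strata}, arXiv:2307.12521.
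\bibitem[PWZ]{PWZ} R.~Pink, T.~Wedhorn and P.~Ziegler, \emph{Algebraic zip data}, Doc. Math. \textbf{16} (2011).
\bibitem[RR]{RR} M.~Rapoport and M.~Richartz, \emph{On the classification and specialization of $F$-isocrystals with additional structure}, Compositio Math. \textbf{103} (1996).
\bibitem[RZ]{RZ} M.~Rapoport and Th.~Zink, \emph{A finiteness theorem in the Bruhat-Tits building: an application of Landvogt's embedding theorem}, Indag. Math. \textbf{10} (1999).
\bibitem[R]{Rou} G.~Rousseau, \emph{Exercices m\'etriques immobiliers}, Indag. Math. \textbf{12} (2001).
\bibitem[V08]{V08} E.~Viehmann, \emph{Connected components of closed affine Deligne-Lusztig varieties}, Math. Ann. \textbf{340} (2008).
\bibitem[V14]{V14} E.~Viehmann, \emph{Truncations of level 1 of elements in the loop group of a reductive group}, Ann. of Math. \textbf{179} (2014).
\bibitem[YZ]{YZ} S.-W.~Yang and A.~Zelevinsky, \emph{Cluster algebras of finite type via Coxeter elements and principal minors}, Transform. Groups \textbf{13} (2008).
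\end{thebibliography}

\end{document}
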